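\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{Exact statistics of thermal breakdown in nonuniform thin film semiconductor structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability of thermal runaway is calculated for a film with activated transverse conduction, random activation energies, and thermodynamic temperature fluctuations. Convexity of the Joule source turns the optimum fluctuation problem into a minimum principle. For weak fluctuations, matching upper and lower bounds give the exact probability exponent at all subcritical powers, and the breakdown power for a given device area and operation time. At a small relative distance $\delta$ from the uniform instability, the exponent vanishes as $\delta^{3/2}$ with disorder and as $\delta$ without it; both coefficients are evaluated. At low power it grows only as the squared logarithm of power. For static disorder of any strength, with grains small compared to the structure thickness, the concentration of hot spots is found in closed form, including its preexponential.
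\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Joule heat raises the conductivity of a semiconductor, which in turn raises the heat output. In a film of large area, this feedback can get out of control at a single spot while the rest of the device remains nearly cold. The safe operating power is then set by rare fluctuations.

The deterministic side of the problem belongs to the theory of thermal explosion.\cite{fk} Its similarity to nucleation was developed by Subashiev and Fishman,\cite{subashiev} and noise induced ignition in one dimension was studied by Fedotov.\cite{fedotov} The closest work is that of Karpov,\cite{karpov} who introduced the disordered film considered here and adapted to it the optimum fluctuation method (OFM).\cite{ofm} A saddle point evaluated with a two-parameter trial function led to a nucleation rate proportional to $e^{-S}$, where at low power density $P_0$
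\begin{equation}
S\approx 8\frac{Ch^2h_0}{\alpha^2k}+\frac{\rm const}{P_0^2}
\label{eq:old}
\end{equation}
in the notation of Sec.~\ref{sec:model}. The accuracy of that estimate was left open. Later studies treated the linear instability of diode structures\cite{vasko} and the bifurcations of thermally switching devices.\cite{bajaj} Related topics include nucleation near a spinodal,\cite{spinodal,lequin} rare regions at disordered spinodals,\cite{nandi} size effects in electrical breakdown,\cite{duxbury} and optimum fluctuations for voltage collapse in finite networks.\cite{jin} To our knowledge, the breakdown probability of a disordered film has not been calculated with controlled accuracy.

This paper gives such a calculation. For weak static and thermodynamic fluctuations acting together, we find the exact exponent [Eq.~(\ref{eq:S})], its explicit limiting forms [Eqs.~(\ref{eq:low}), (\ref{eq:ST}), and (\ref{eq:SE})], and the relation between power, area, and lifetime [Eq.~(\ref{eq:Delta})]. For a fine-grained film with static disorder of any strength, we find the probability itself rather than only its exponent [Eq.~(\ref{eq:poisson})]. These results replace Eq.~(\ref{eq:old}) and differ from it qualitatively.

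Our starting point is the idea of Baras and Pierre\cite{baras} that an equation with a positive kernel and a convex source has a dual solvability criterion. The criterion in Sec.~\ref{sec:criterion} is a version of theirs for an exponential source. It is useful here because it is linear in the random fields, so their statistics can be handled without approximating the Joule heat.

Secs.~\ref{sec:model} and \ref{sec:toy} set up the equations and two elementary examples. The minimum principle is derived in Sec.~\ref{sec:OFM} and evaluated in Sec.~\ref{sec:var}. Sec.~\ref{sec:rate} deals with large areas and long times, and Sec.~\ref{sec:strong} with strong disorder. Estimates, limitations, and conclusions are collected in Sec.~\ref{sec:disc}.

\section{Coupled electron and heat transport in a granular film}\label{sec:model}

As in Ref.~\onlinecite{karpov}, the structure fills the slab $0<z<h$. It is insulated at $z=0$ and held at temperature $T_0$ at $z=h$. The thermal conductivity $\chi$, specific heat per volume $C$, and diffusivity $\kappa=\chi/C$ are uniform.

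We give the minimum fluctuation area $s$ of that work a definite meaning by dividing the active layer $0<z<h_0$ into square grains. They have area $s=a^2$, volume $v=sh_0$, and labels $i\in\mathbb Z^2$. Their activation energies are $\overline E+E_i$, with independent Gaussian $E_i$ of zero mean and dispersion $B$. From $t=0$ on, a fixed voltage is applied across a square $\Lambda$ of $N$ grains. Each of these generates a uniform power density determined by its mean excess temperature $\delta T_i$,
\begin{equation}
P_i=P_0e^{\eta_i+u_i},\quad \eta_i=-\frac{E_i}{kT_0},\quad u_i=\alpha\frac{\delta T_i}{T_0}.
\label{eq:P}
\end{equation}
Here $k$ is Boltzmann's constant, $\alpha=\overline E/kT_0\gg1$, and the activation exponent has been linearized in the usual way.\cite{fk,karpov} All exact statements below refer to this model.

Heat conduction is linear and can be integrated out. Let $g_j(t)$ be the mean excess temperature of grain $j$ in the unbiased structure, a time $t$ after grain $0$ alone was heated uniformly by one unit. The solution for steady uniform heating gives
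\[
t_0\equiv\sum_j\int_0^\infty g_j\,dt=\frac{h_0(h-2h_0/3)}{\kappa}.
\]
We measure time in units of $t_0$ and lateral distances in units of $a$, so that $g$ is a probability density. It is continuous for $t\ge0$, positive for $t>0$, has square symmetry, and decays exponentially in $|j|+t$. We shall use
\[
G_j=\int_0^\infty g_j\,dt,\qquad \gamma=G_0,
\]
\[
\ell^2=\frac14\sum_j|j|^2G_j,\qquad \tau=\sum_j\int_0^\infty t\,g_j\,dt .
\]
For $a,h_0\ll h$, the long wave Fourier transform of $g$ is $\tanh(ph)/ph$, with $p^2=q^2-i\omega/\kappa$ in physical units. In that case
\begin{equation}
\ell^2\simeq h^2/3s,\qquad \tau\simeq h/3h_0.
\label{eq:moments}
\end{equation}

Write $u=\zeta+w$, where $w$ is due to Joule heat and $\zeta$ is the equilibrium temperature fluctuation. The latter is a stationary Gaussian field, continuous in time and independent of $\eta$. By the fluctuation-dissipation theorem,
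\[
\langle\zeta_i(t)\zeta_j(t')\rangle=\sigma_T^2\,g_{i-j}(|t-t'|).
\]
The dispersions of $\eta_i$ and $\zeta_i$ are
\begin{equation}
\sigma_E^2=B/(kT_0)^2,\qquad \sigma_T^2=\alpha^2k/Cv.
\end{equation}
With $\psi=\eta+\zeta$, the transport problem becomes
\begin{equation}
w=\lambda\,{\cal G}e^{\psi+w},\qquad \lambda=\frac{\alpha P_0t_0}{CT_0},
\label{eq:main}
\end{equation}
where
\[
({\cal G}f)_i(t)=\sum_{j\in\Lambda}\int_0^tg_{i-j}(t-t')f_j(t')\,dt'.
\]
Breakdown by time $t$ means that Eq.~(\ref{eq:main}) has no bounded solution in $D=\Lambda\times[0,t]$. Its probability is denoted by $W$.

A bounded function obeying $w\ge\lambda{\cal G}e^{\psi+w}$ is called a supersolution. Its existence rules out breakdown: the iterations of Eq.~(\ref{eq:main}) started from zero increase, stay below it, and converge to a solution.

In what follows, $\int$ applied to a lattice function includes the sum over grains and the integral over time. The sign $\lesssim$ denotes an inequality up to a constant factor, and $\simeq$ means that the ratio tends to one.

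\section{Toy models}\label{sec:toy}

\subsection{Uniform film}

In an infinite film without fluctuations, a uniform steady state obeys $w=\lambda e^w$, which is solvable for $\lambda\le1/e$. We describe the power by its logarithmic distance from that classical threshold,
\begin{equation}
\delta=\ln\frac1{e\lambda}=\ln\frac{P_c}{P_0},\quad
P_c=\frac{\chi T_0}{e\alpha h_0(h-2h_0/3)}.
\end{equation}

\subsection{Single leaky grain}

Suppose that the surroundings of a grain contribute a fixed amount $\bar u$ to its temperature. Then $w=\bar u+\lambda\gamma e^{\eta+w}$, which is solvable only for $\eta\le b$, where
\begin{equation}
b=\ln\frac{1}{e\lambda\gamma}-\bar u.
\label{eq:b}
\end{equation}
A large enough film should thus fail at any power. This example ignores clusters of grains and the feedback on the surroundings. Sec.~\ref{sec:strong} shows when that is legitimate.

\section{Optimum fluctuation method as a minimum principle}\label{sec:OFM}

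\subsection{Breakdown criterion}\label{sec:criterion}

Our trial functions are probability densities $\rho_i(t)\ge0$ with $\int\rho=1$. For each of them define
\[
\tilde\rho_i(t)=\sum_j\int_0^\infty g_j(t')\rho_{i+j}(t+t')\,dt',
\]
\begin{equation}
H(\rho)=\int\rho\ln(\rho/\tilde\rho).
\end{equation}
Since $\tilde\rho$ is also a probability density, $H$ is a relative entropy and $H\ge0$. Only densities with finite $H$ matter. Put
\begin{equation}
Y(D)=\sup_\rho\left[\int\rho\psi-H(\rho)\right],
\label{eq:Y}
\end{equation}
where $\rho$ vanishes outside $D$.

Consider the functional
\[
{\cal L}(w,\rho)=\int\rho\,(\lambda{\cal G}e^{\psi+w}-w)
=\int_D(\lambda\tilde\rho\,e^{\psi+w}-\rho w).
\]
The variational formula for relative entropy\cite{dembo} reads
\[
H=\sup_\phi\left[1+\int\rho\phi-\int_D\tilde\rho\,e^\phi\right],
\]
with $\phi$ continuous. It holds for all probability measures $\rho$ on $D$, with $H=\infty$ for those that have no density. Setting $\phi=\ln\lambda+\psi+w$ gives
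\[
\inf_w{\cal L}=\int\rho\psi-H(\rho)-\delta .
\]
The functional ${\cal L}$ is convex and continuous in $w$. It is linear and continuous on the weakly compact convex set of probability measures on $D$. The minimax theorem\cite{sion} therefore allows $\inf_w$ and $\sup_\rho$ to be interchanged, with the result
\[
\inf_w\max_D\,(\lambda{\cal G}e^{\psi+w}-w)=Y-\delta .
\]
If this number is negative, there is a supersolution. If it is positive, there is no solution. Thus, for every realization of the random fields,
\begin{equation}
\text{breakdown if }Y>\delta,\quad\text{none if }Y<\delta .
\label{eq:crit}
\end{equation}
In other words, the breakdown power equals $P_ce^{-Y}$.

\subsection{Localization}\label{sec:loc}

OFM usually assumes that the relevant fluctuations are localized. Here this can be proved, with an error that does not depend on the device size.

A {\it cell} $c$ is one grain during a time interval $[n,n+1)$ with integer $n$. Let $m_c=\int_c\rho$, and introduce
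\[
g_*=\min_{0\le t\le1}g_0(t),\quad
\bar g(j,n)=\max_{|t-n|\le1}g_j(|t|).
\]
Partition the cells into cubes $U$ with $R$ cells on a side. Let $m_U=\int_U\rho$, and let $\rho_U$ be the normalized restriction of $\rho$ to $U$. At each point, split $\tilde\rho=\tilde\rho_{\rm in}+\tilde\rho_{\rm out}$ into the contributions from the same cube and from the others. Then
\begin{equation}
\sum_Um_UH(\rho_U)-H(\rho)=\int\rho\ln\left(1+\frac{\tilde\rho_{\rm out}}{\tilde\rho_{\rm in}}\right).
\label{eq:split}
\end{equation}
Within the cell $c=(i,n)$ of a cube $U$,
\[
\tilde\rho_{\rm out}\le\xi_c\equiv\sum_{c'\notin U}\bar g(c'-c)m_{c'},
\]
\[
\tilde\rho_{\rm in}\ge g_*\int_t^{n+1}\rho_i(t')\,dt'.
\]
Use $\ln(1+x)\le\sqrt x$ and take the last integral as the integration variable. The right side of Eq.~(\ref{eq:split}) is then at most
\begin{equation}
2\sum_c\sqrt{\xi_cm_c/g_*}\le2\Big(\sum_c\xi_c/g_*\Big)^{1/2}.
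\label{eq:err}
\end{equation}
Two cells separated by a vector $d$ fall into different cubes for at most a fraction $|d|_1/R$ of the shifts of the partition. Since $\sum_d|d|_1\bar g(d)<\infty$, some shift gives $\sum_c\xi_c\lesssim1/R$. The term $\int\rho\psi$ is linear in $\rho$, so
\begin{equation}
Y(D)\le\max_UY(U)+O(R^{-1/2}).
\label{eq:loc}
\end{equation}
The maximum is over all cubes meeting $D$, and the error is independent of $D$ and $\psi$.

The estimate (\ref{eq:err}) also applies to a fixed $\rho$ and a single growing cube, for which $\sum_{c\in U}\xi_c\lesssim1-m_U\to0$. Hence $H(\rho_U)\to H(\rho)$, and any trial function can be approximated by one of bounded support.

\subsection{Probability exponent}\label{sec:exp}

The quantity $\int\rho\psi$ is exactly Gaussian. Its dispersion is $V=\sigma_E^2V_E+\sigma_T^2V_T$, where
\[
V_E(\rho)=\sum_i\Big(\int\rho_i\,dt\Big)^2,
\]
\[
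V_T(\rho)=\sum_{ij}\iint\rho_i(t)g_{i-j}(|t-t'|)\rho_j(t')\,dt\,dt'.
\]
By Eq.~(\ref{eq:crit}), every $\rho$ that fits into $D$ gives the bound
\begin{equation}
W\ge\frac12\,{\rm erfc}\,\frac{\delta+H(\rho)}{\sqrt{2V(\rho)}},
\label{eq:lower}
\end{equation}
whatever the strength of the fluctuations. For $\delta>0$, the best exponent obtainable in this way is
\begin{equation}
S(\delta)=\inf_\rho\frac{[\delta+H(\rho)]^2}{2[\sigma_E^2V_E(\rho)+\sigma_T^2V_T(\rho)]}.
\label{eq:S}
\end{equation}

We now prove the opposite bound in the weak fluctuation limit. In that limit $\sigma_E$ and $\sigma_T$ are fixed multiples of $\varepsilon\to0$, while $\delta$ and the geometry are fixed, so that $S\propto\varepsilon^{-2}$.

Choose a small $\nu>0$, and take $R$ so large that the error in Eq.~(\ref{eq:loc}) is below $\nu$. The correlation function of $\psi$ is continuous. Therefore, for any $\nu'>0$, the densities in a cube can be divided into finitely many classes such that $V(\rho-\rho')\le\nu'\varepsilon^2$ within each class. In the $n$th class choose $\rho_n$ whose $H$ is within $\nu$ of the infimum over that class.

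The remainder $\sup\int(\rho-\rho_n)\psi$, taken over all classes and their members, does not exceed $2\max_U|\psi|$. Its mean is thus $O(\varepsilon)$. According to the Borell--TIS inequality,\cite{adler} the supremum of centered Gaussian variables with dispersions at most $V_0$ exceeds its mean by $r$ with probability at most $\exp(-r^2/2V_0)$. There are $O(Nt)$ cubes. Hence, for small $\varepsilon$,
\begin{equation}
Y(D)\le\max\left[\int\rho_n\psi-H(\rho_n)\right]+3\nu
\label{eq:net}
\end{equation}
except with probability $O(Nt)\exp(-\nu^2/3\nu'\varepsilon^2)$. The maximum is over $n$ and over the translates of $\rho_n$ to all cubes meeting $D$. Choosing $\nu'$ small makes the exceptional probability negligible.

Adding the Gaussian tails of the terms in Eq.~(\ref{eq:net}) gives $W\lesssim Nt\exp[-S(\delta-3\nu)]$. Also, Eq.~(\ref{eq:S}) implies $S(\delta-3\nu)\ge(1-3\nu/\delta)^2S(\delta)$. Since $\nu$ is arbitrary, this matches Eq.~(\ref{eq:lower}). We conclude that
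\begin{equation}
-\ln W\simeq S(\delta)
\label{eq:LD}
\end{equation}
for every $\delta>0$, when $\varepsilon\to0$ and $N,t\to\infty$ with $\varepsilon^2\ln(Nt)\to0$.

\section{Variational procedure}\label{sec:var}

\subsection{General bounds and low power}

Let $S_E$ denote Eq.~(\ref{eq:S}) with static disorder only, and $S_T$ the same with thermodynamic fluctuations only. Because $1/S$ is the supremum of a sum of two positive terms,
\begin{equation}
(S_E^{-1}+S_T^{-1})^{-1}\le S\le\min(S_E,S_T).
\label{eq:combine}
\end{equation}

Next, $V_E,V_T\le1$ and $H\ge0$, so that $S\ge\delta^2/2(\sigma_E^2+\sigma_T^2)$. A density uniform over a short time interval in one grain has finite $H$, $V_E=1$, and $V_T$ as close to one as desired. The bound is therefore asymptotically attained at low power:
\begin{equation}
S\simeq\frac{\ln^2(P_c/P_0)}{2[B/(kT_0)^2+\alpha^2k/Cv]},\qquad\delta\to\infty .
\label{eq:low}
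\end{equation}

The rest of this section treats $\delta\to0$. This requires the largest possible $V_E$ and $V_T$ at a given small $H$.

\subsection{Reduction to the continuum}\label{sec:cont}

Let $K\propto\exp(-\sqrt{1+r^2+t^2})$ be normalized on $\mathbb R^2\times\mathbb R$, and let $K_R=R^{-4}K({\bf r}/R,t/R^2)$. Given any $\rho$ with small $H$, form the continuum densities
\[
f=K_R*\rho,\quad\tilde f=K_R*\tilde\rho,\quad R=H^{-1/6}.
\]
We write $\bar f=\int f\,dt$, denote $L^2$ norms by $\|\cdot\|$, and define
\[
I(f)=\int\frac{({\cal D}f)^2}{f}\,d^2r\,dt,\quad{\cal D}=\tau\partial_t+\ell^2\nabla^2 .
\]

\subsubsection{Entropy}

All derivatives of $K$ are bounded by multiples of $K$. Hence $|\nabla^m\partial_t^nf|\lesssim R^{-m-2n}f$, and
\[
f({\bf r}+j,t+t')\le f({\bf r},t)\,e^{|j|/R+|t'|/R^2}.
\]
Expand $\tilde f=\sum_j\int g_j(t')f({\bf r}+j,t+t')\,dt'$ by Taylor's formula to third order. Terms odd in $j$ cancel, and the decay of $g$ controls the remainder. This gives
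\begin{equation}
\theta\equiv\tilde f/f-1={\cal D}f/f+O(R^{-4})=O(R^{-2})
\label{eq:taylor}
\end{equation}
uniformly. Smoothing cannot increase relative entropy, and $\int f\theta=0$. Therefore
\[
H\ge\int f[\theta-\ln(1+\theta)]\simeq\frac12\int f\theta^2 .
\]
Since $R^{-4}=o(H^{1/2})$, it follows that
\begin{equation}
I(f)\le[2+o(1)]H.
\label{eq:IH}
\end{equation}

\subsubsection{Static dispersion}

We must check that smoothing has not discarded short scale features that contribute to $V$. Let hats denote Fourier transforms, with ${\bf q}$ in the Brillouin zone, and put $\Omega=q^2+|\omega|$. Near the origin, $1-\hat g=\ell^2q^2-i\tau\omega+O(\Omega^2)$. Elsewhere $|\hat g|<1$, and $\hat g\to0$ at large $|\omega|$. Consequently
\begin{equation}
|1-\hat g|\gtrsim\min(1,\Omega),\quad|1-\hat K_R|\lesssim\min(1,R^2\Omega).
\label{eq:fourier}
\end{equation}
The difference $\mu=\rho-\tilde\rho$ has $|\hat\mu|=|1-\hat g||\hat\rho|$. Pinsker's inequality\cite{blm} gives $|\hat\mu|\le\int|\mu|\le\sqrt{2H}$.

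Now $V_E^{1/2}$ is the $L^2$ norm of $\hat\rho$ at $\omega=0$. In the decomposition $\hat\rho=\hat K_R\hat\rho+(1-\hat K_R)\hat\rho$, the first part has norm at most $\|\bar f\|$. The squared norm of the second is at most of order
\[
H\int\min(R^4,q^{-4})\,d^2q\lesssim HR^2=H^{2/3}.
\]
Thus
\begin{equation}
V_E^{1/2}\le\|\bar f\|+o(H^{1/4}).
\label{eq:VE}
\end{equation}

\subsubsection{Thermodynamic dispersion}

Here $V_T=\int J|\hat\rho|^2$, with the measure $d^2q\,d\omega/(2\pi)^3$. The noise spectrum $J=2\,{\rm Re}\,\hat g$ obeys $0\le J\le2$ and $\int J=1$. The same decomposition and Eq.~(\ref{eq:fourier}) give
\begin{equation}
V_T^{1/2}(\rho)\le\sqrt2\,\|f\|+O(R^2)\,V_T^{1/2}(\mu).
\label{eq:VT0}
\end{equation}
Let $m$ be the largest mass of $\rho$ in one grain during any unit time interval. It also bounds the corresponding masses of $\tilde\rho$. Summability of $\bar g$ and the Schwarz inequality yield
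\[
V_T(\mu)\lesssim\sum_c\Big(\int_c|\mu|\Big)^2\le4m\int(\sqrt\rho-\sqrt{\tilde\rho})^2\le4mH.
\]
The last step is the standard bound of the Hellinger distance by relative entropy.

To estimate $m$, note that the convolution of $\rho$ with $g_j(|t|)$ is somewhere at least $g_*m$, and is everywhere at most $\int J|\hat\rho|$. The region $\Omega<\sqrt H$ contributes $O(H)$ to this integral. The rest contributes at most
\[
\Big[V_T(\mu)\int_{\Omega>\sqrt H}\frac{J}{|1-\hat g|^2}\Big]^{1/2}\lesssim\sqrt{mH\ln(1/H)}.
\]
Hence $m\lesssim H\ln(1/H)$. The last term in Eq.~(\ref{eq:VT0}) is then $O[H^{2/3}\ln^{1/2}(1/H)]$, and
\begin{equation}
V_T^{1/2}\le\sqrt2\,\|f\|+o(H^{1/2}).
\label{eq:VT}
\end{equation}

\subsubsection{Converse}

Take any continuum density with finite $I$. Convolution with a narrow $K_\nu$ does not increase $I$, by the Schwarz inequality, and changes $\|f\|$ and $\|\bar f\|$ arbitrarily little. We may therefore assume that the derivatives of $f$ are bounded by multiples of $f$. For $\rho_i(t)\propto f(i/R,t/R^2)$ with $R\to\infty$, Eq.~(\ref{eq:taylor}) applies again, and lattice sums tend to integrals. Using $V_T=2\int\rho\tilde\rho$, we get
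\begin{equation}
H\simeq\frac{I}{2R^4},\quad V_E\simeq\frac{\|\bar f\|^2}{R^2},\quad V_T\simeq\frac{2\|f\|^2}{R^4}.
\label{eq:converse}
\end{equation}

It remains to find the best constants relating $\|f\|$ and $\|\bar f\|$ to $I$. In the next two subsections the coordinates are rescaled so that $\ell=\tau=1$.

\subsection{Thermodynamic fluctuations}

Let $Q({\bf r})$ be the positive, radial, decaying solution of $\nabla^2Q-Q+Q^2=0$ in the plane, and let $M=\int Q^2$. Integration of this equation and the virial identities give
\[
\int Q=M,\quad\int Q^3=\frac{3M}2,\quad\int|\nabla Q|^2=\frac M2 .
\]
Numerically,\cite{iron} $M/2\pi\approx4.93$, or $M\approx31.0$. The function $Q$ gives equality in the sharp Gagliardo--Nirenberg inequality\cite{weinstein}
\begin{equation}
\int|\phi|^3\,d^2r\le\frac{3}{\sqrt{2M}}\,\|\nabla\phi\|\,\|\phi\|^2 .
\label{eq:GN}
\end{equation}

For a smoothed density $f$ and constants $\beta,c>0$, solve the auxiliary equation
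\begin{equation}
\partial_t\phi=\nabla^2\phi-\beta\phi+\phi^2/2+cf,\quad\phi(t_1)=0 .
\label{eq:aux}
\end{equation}
We use a potential well argument.\cite{payne} The energy
\[
F=\int\left(\tfrac12|\nabla\phi|^2+\tfrac12\beta\phi^2-\tfrac16\phi^3\right)d^2r
\]
obeys $\dot F=\int(cf-\dot\phi)\dot\phi\,d^2r\le(c^2/4)\int f^2d^2r$. If $c\|f\|<2\beta\sqrt M$, it stays below a constant smaller than $M\beta^2$. On the other hand, Eq.~(\ref{eq:GN}) gives
\[
F\ge\frac12\|\nabla\phi\|^2+\frac12\|\phi\|^2\left(\beta-\frac{\|\nabla\phi\|}{\sqrt{2M}}\right).
\]
So $\|\nabla\phi\|$ stays a finite distance below $\beta\sqrt{2M}$, the norm $\|\phi\|$ stays bounded, and the solution exists for all $t>t_1$.

Multiply Eq.~(\ref{eq:aux}) by $f$ and integrate by parts over the plane and over $t>t_1$. Apart from a boundary term that vanishes as $t_1\to-\infty$,
\[
c\int f^2=\int\left[\frac{\beta^2-(\phi-\beta)^2}{2}f-(\phi-\beta){\cal D}f\right].
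\]
Completing the square bounds the right side by $(\beta^2+I)/2$. Taking $c\to2\beta\sqrt M/\|f\|$ and $\beta^2=I$, we obtain
\begin{equation}
I(f)\ge4M\|f\|^2 .
\label{eq:ineqT}
\end{equation}

To see that the constant is exact, consider $\dot\varphi=\nabla^2\varphi-\varphi+\varphi^2$. Its steady states between $0$ and $Q$ satisfy $\int Q\varphi(Q-\varphi)=0$, so they are $0$ and $Q$ only. The solution starting from the strict supersolution $(1-\nu)Q$ therefore decreases to zero. Choose the time origin so that $\varphi(0,0)=Q(0)/2$, and let $\nu\to0$ along a convergent subsequence. The limit is a solution that decreases from $Q$ at $t=-\infty$ to $0$ at $t=+\infty$.

The function $f=-\dot\varphi/M$, with time reversed, is a probability density satisfying ${\cal D}f=(1-2\varphi)f$. For it,
\[
I=\frac1M\int\left(Q-2Q^2+\tfrac43Q^3\right)d^2r=1 .
\]
The integral of $\dot\varphi^2$ equals the released energy,
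\[
\int\left(\tfrac12|\nabla Q|^2+\tfrac12Q^2-\tfrac13Q^3\right)d^2r=\frac M4 .
\]
Thus $\|f\|^2=1/4M$, and Eq.~(\ref{eq:ineqT}) becomes an equality.

\subsection{Static disorder}

The Schwarz inequality in time gives
\[
I(f)\ge I_0\equiv\int\frac{(\nabla^2\bar f)^2}{\bar f}\,d^2r .
\]
Equality is approached when $f$ is $\bar f$ times a broad Gaussian in $t$. The best constant in $\sqrt I\ge A\|\bar f\|^2$ is therefore the pure number
\begin{equation}
A=\inf_{\bar f}\sqrt{I_0}\,/\|\bar f\|^2,
\label{eq:A}
\end{equation}
with the infimum over probability densities in the plane.

The density $\bar f=(4/\pi)(1+r^2)^{-5}$ has $I_0=3200/21$ and $\|\bar f\|^2=16/9\pi$, which bounds $A$ from above.

For a lower bound, put $f_2=\|\bar f\|^2$ and use $\int\nabla^2\bar f=0$:
\[
\|\nabla\bar f\|^4=\Big[\int(\bar f-f_2)\nabla^2\bar f\Big]^2\le I_0\Big(\int\bar f^3-f_2^2\Big).
\]
With $d=\|\nabla\bar f\|/f_2$, Eq.~(\ref{eq:GN}) then yields
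\[
\frac{I_0}{f_2^2}\ge\frac{d^4}{3d/\sqrt{2M}-1},
\]
where the denominator is necessarily positive. The right side is smallest at $d=4\sqrt{2M}/9$. Altogether,
\begin{equation}
21.2\approx\frac{32M}{27\sqrt3}\le A\le\pi\sqrt{\frac{675}{14}}\approx21.8 .
\label{eq:Abounds}
\end{equation}

\subsection{Exponents near the threshold}

Restore $\ell$ and $\tau$, and combine Eqs.~(\ref{eq:IH}), (\ref{eq:VE}), and (\ref{eq:VT}) with Eqs.~(\ref{eq:ineqT}) and (\ref{eq:A}). As $H\to0$,
\[
V_T\le[1+o(1)]\frac{H}{M\ell^2\tau},\quad
V_E\le[1+o(1)]\frac{\sqrt{2H}}{A\ell^2}.
\]
By Eq.~(\ref{eq:converse}), each bound is asymptotically attained. In particular, $S_T$ and $S_E$ tend to zero with $\delta$. Since $V_E,V_T\le1$, only densities with $H\to0$ can then compete in Eq.~(\ref{eq:S}).

The remaining minimization over $H$ is elementary. It gives $H=\delta$ for $S_T$ and $H=\delta/3$ for $S_E$. As $\delta\to0$,
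\begin{eqnarray}
S_T&\simeq&\frac{2M\ell^2\tau}{\sigma_T^2}\,\delta\approx6.9\,\frac{Ch^3}{\alpha^2k}\,\delta,\label{eq:ST}\\
S_E&\simeq&\frac{4\sqrt6A\ell^2}{9\sigma_E^2}\,\delta^{3/2}\approx7.8\,\frac{(kT_0h)^2}{Bs}\,\delta^{3/2}.\label{eq:SE}
\end{eqnarray}
The last forms use Eq.~(\ref{eq:moments}). By Eq.~(\ref{eq:Abounds}), the coefficient $7.8$ is accurate to better than 2\%. Since $S_E/S_T\to0$, Eq.~(\ref{eq:combine}) shows that $S\simeq S_E$ whenever $B>0$.

The profile $Q$ and the linear law in Eq.~(\ref{eq:ST}) are those expected from the theory of nucleation near a spinodal.\cite{spinodal} The derivation above establishes them for the Joule heated slab without assuming detailed balance, and it excludes all competing nucleation paths.

\section{Transition rate, area, and lifetime}\label{sec:rate}

Consider a device large enough, and operated long enough, to sample rare fluctuations. Let $x=\ln N$ and $y=\ln t$, with $\varepsilon^2x$ and $\varepsilon^2y$ tending to positive constants in the weak fluctuation limit.

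For a given $\rho$ and each of its translates, write
\[
\int\rho\psi=\sigma_E\sqrt{V_E}\,X+\sigma_T\sqrt{V_T}\,X'.
\]
Here $X$ and $X'$ are independent standard Gaussian variables. The first depends only on the position of the translate, so there are $O(N)$ variables $X$ and $O(Nt)$ pairs $(X,X')$. Each of $X^2/2$ and $(X^2+X'^2)/2$ exceeds a level $r$ with probability at most $e^{-r}$. With probability tending to one, all the translates in Eq.~(\ref{eq:net}) therefore obey
\[
\frac{X^2}2\le x+\frac1\varepsilon,\qquad\frac{X^2+X'^2}2\le x+y+\frac1\varepsilon .
\]
It follows that $Y\le\Delta+3\nu+o(1)$, where
\begin{eqnarray}
\Delta=\sup_\rho\max_{0\le x'\le x}&\Big[&\sigma_E\sqrt{2x'V_E}-H\nonumber\\
&&+\,\sigma_T\sqrt{2(x+y-x')V_T}\,\Big].
\label{eq:Delta}
\end{eqnarray}

Conversely, fix $x'<x$ and a $\rho$ of bounded support. Place its translates on a space-time grid in $D$. Choose the spacing so large that the variables $X$ at different positions are independent and the correlations between different $X'$ are below $\nu$. The number of positions with $X\ge\sqrt{2x'}$ is binomial. With probability tending to one, it equals $\exp[x-x'+o(\varepsilon^{-2})]$.

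These positions carry $\exp[x+y-x'+o(\varepsilon^{-2})]$ variables $X'$, which are independent of the selection. Slepian's inequality\cite{adler} states that increasing the correlations of standard Gaussian variables makes their maximum stochastically smaller. Comparison with $\sqrt\nu\,Z_0+\sqrt{1-\nu}\,Z_n$, where the $Z$'s are independent, gives
\[
\max X'\ge[1-o(1)]\sqrt{2(1-\nu)(x+y-x')}
\]
with probability tending to one. Substitute this in Eq.~(\ref{eq:Y}), let $\nu\to0$, and optimize over $\rho$ and $x'$. The result is $Y\ge\Delta-o(1)$.

Thus $Y-\Delta\to0$ in probability: {\it the breakdown power is asymptotically nonrandom and equals $P_ce^{-\Delta}$}.

Without disorder, Eq.~(\ref{eq:Delta}) reduces to $S_T(\Delta)=\ln(Nt)$, so $S_T$ is the exact exponent of the nucleation rate. Without thermodynamic fluctuations, it reduces to $S_E(\Delta)=\ln N$. For small $\Delta$, this gives $\Delta\propto(B\ln N)^{2/3}$.

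In general, a constant rate proportional to $e^{-S}$ would predict $S(\Delta)=\ln(Nt)$. That is Eq.~(\ref{eq:Delta}) without the restriction $x'\le x$. The restriction arises because waiting produces new thermal fluctuations but no new disorder. When it is active, the lifetime is set by the worst spots of the sample rather than by a disorder averaged rate. The same two-level structure occurs in Derrida's generalized random energy model.\cite{derrida}

\section{Hot spots at arbitrary disorder strength}\label{sec:strong}

We now let $\sigma_E>0$ be arbitrary and set $\zeta=0$. The temperature then increases with time. It stays bounded if and only if there is a steady state,
\begin{equation}
w_i=\lambda\sum_{j\in\Lambda}G_{i-j}e^{\eta_j+w_j}\equiv\lambda(Ge^{\eta+w})_i .
\label{eq:steady}
\end{equation}
Let $W_\infty$ be the probability that there is none. We take the fine grain limit $h/a\to\infty$ at fixed $h_0/a$, $\sigma_E$, and $\lambda$. Constants in this section do not depend on $h$.

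Put $\bar\lambda=\lambda\exp(\sigma_E^2/2)$ and suppose first that $\bar\lambda<1/e$. Let $\bar u<1$ be the smaller root of
\begin{equation}
\bar u=\bar\lambda e^{\bar u}.
\label{eq:ubar}
\end{equation}
Define $b$ by Eq.~(\ref{eq:b}), and let $p_0$ be the probability that $\eta_i>b$. We consider areas for which $Np_0$ tends to a positive constant. With $L=\ln(1/\gamma)$, this implies $\ln N\simeq L^2/2\sigma_E^2$.

\subsection{Ordinary and leaky grains}

The static Green function of the slab increases with $h$ to that of an insulated half-space, which is at most $1/2\pi|{\bf x}-{\bf x}'|$. Averaging it over grains shows that $\gamma$ is of order $a/h$ and that $G_j\lesssim\gamma/(1+|j|)$. Positive definiteness gives $G_j\le\gamma$. Splitting the sum at $|j|=1/\gamma$ and using $\sum G_j=1$, we find
\begin{equation}
(G*G)_i\le\sum_jG_j^2\lesssim\gamma^2L .
\label{eq:G2}
\end{equation}
Since $\ell^2\lesssim\gamma^{-2}$, Chebyshev's inequality shows that $G$ and $G*G$ have weight $O(\gamma^4)$ beyond the distance $R_0=\gamma^{-3}$.

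Call a grain of $\Lambda$ {\it leaky} if $\eta_j>3L/4$, and {\it ordinary} otherwise. Write $e^{\eta_j}=X_j+Z_j$, where $X$ is supported on ordinary grains and $Z$ on leaky ones. Thus $X_j\le\gamma^{-3/4}$. The following two properties hold with probability tending to one.

First, no two leaky grains lie within $2R_0$ of each other. Indeed, the expected number of such pairs is at most of order
\[
NR_0^2\exp\left(-\frac98\,\frac{L^2}{2\sigma_E^2}\right)\to0 .
\]

Second, the ordinary grains self-average everywhere. The sum $(GX)_i$, complete or cut off at $R_0$, has independent terms between $0$ and $\gamma^{1/4}$ and a dispersion $V_0\lesssim\gamma$. Bernstein's inequality\cite{blm} bounds the probability of a deviation $r$ from its mean by
\[
2\exp\left[-\frac{r^2}{2V_0+2\gamma^{1/4}r/3}\right].
\]
For $r=\gamma^{1/8}$, this is much smaller than $1/N$. Also, $\langle X_j\rangle=\exp(\sigma_E^2/2)-o(\gamma)$. Therefore
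\begin{equation}
\lambda(GX)_i\le\bar\lambda+O(\gamma^{1/8})
\label{eq:up}
\end{equation}
for all $i\in\Lambda$, and
\begin{equation}
\lambda\sum_{|j-i|\le R_0}G_{i-j}X_j\ge\lambda'=\bar\lambda-O(\gamma^{1/8})
\label{eq:down}
\end{equation}
for all $i$ farther than $R_0$ from the edge.

Below we assume both properties and put $\nu=\gamma^{1/10}$.

\subsection{Stable samples}

Suppose that all $\eta_j\le b-2\nu$, and define $\phi=\lambda e^{\bar u+1}GZ$. By Eq.~(\ref{eq:b}), $\lambda e^{\bar u+1}Z_j\le e^{-2\nu}/\gamma$. At most one leaky grain lies within $R_0$ of any site, so that
\[
\phi\le e^{-2\nu}+O(\gamma^3)\le1-\nu .
\]
In the same way, Eq.~(\ref{eq:G2}) gives $G\phi\lesssim\gamma L$. Hence $G(X\phi)\lesssim\gamma^{1/4}L$.

Take $w=\bar u+\nu+\phi\le\bar u+1$. Using $e^\phi\le1+2\phi$ and Eqs.~(\ref{eq:ubar}) and (\ref{eq:up}),
\begin{eqnarray*}
\lambda Ge^{\eta+w}&\le&\phi+\lambda e^{\bar u+\nu}G[X(1+2\phi)]\\
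&\le&\phi+\bar ue^\nu+O(\gamma^{1/8})\le w .
\end{eqnarray*}
The last step holds because $\bar u<1$ and $\gamma^{1/8}=o(\nu)$. Thus $w$ is a supersolution, and a steady state exists.

\subsection{Unstable samples}

Let $w$ solve Eq.~(\ref{eq:steady}). Define $u^{(0)}=0$ and $u^{(n+1)}=\lambda'\exp u^{(n)}$. By Eq.~(\ref{eq:down}) and induction, the ordinary grains alone contribute at least $u^{(n)}$ to $w_i$ at distances greater than $nR_0$ from the edge. The sequence converges geometrically to $\bar u-O(\gamma^{1/8})$. At distances greater than $\gamma^{-4}$, their contribution therefore exceeds $\bar u-\nu$.

Suppose that a grain in this interior region has $\eta_i\ge b+2\nu$. Then $d=w_i-\bar u+\nu$ obeys
\[
d\ge\lambda\gamma e^{\eta_i+w_i}\ge e^{\nu+d-1}.
\]
This is impossible, since $e^{d-1}\ge d$. Such a sample has no steady state.

\subsection{Concentration and phase diagram}

Because $\nu b\to0$, the probabilities of $\eta_i>b\pm2\nu$ both equal $p_0[1+o(1)]$. The excluded edge strip contains a vanishing fraction of the grains. The two preceding subsections thus give $W_\infty=1-\exp(-Np_0)+o(1)$. Since $W_\infty$ increases with the size of $\Lambda$, this extends to $Np_0\to0$ and $Np_0\to\infty$.

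To restore physical units, let $R_g=\gamma t_0/Cv$ be the thermal resistance of one grain, that is, its mean temperature rise per unit of its own power. Uniformly in the device area ${\cal A}=Ns$,
\begin{equation}
W_\infty=1-e^{-n{\cal A}}+o(1),\quad n=\frac1{2s}\,{\rm erfc}\,\frac{E_c}{\sqrt{2B}},
\label{eq:poisson}
\end{equation}
where
\begin{equation}
E_c=kT_0\left[\ln\frac{kT_0^2}{e\overline EP_0vR_g}-\bar u\right].
\label{eq:Ec}
\end{equation}
Here $n$ is the concentration of the spots that trigger runaway. It contains no undetermined preexponential.

Now let $\bar\lambda>1/e$, and take a square of side $3\gamma^{-4}$. Eq.~(\ref{eq:down}) still holds, and $u^{(n+1)}\ge e\lambda'u^{(n)}$ with $e\lambda'>1$. At the center, $w$ would be exponentially large in $1/\gamma$. But $w\ge\lambda\gamma e^{\eta+w}$ requires $w\le2e^{-\eta}/\lambda\gamma$. Such a square, and any larger one, therefore fails with probability tending to one. No rare grain is needed.

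The phase diagram has three regions. For $P_0>P_c\exp(-\sigma_E^2/2)$, the instability is global. Below that spinodal line, samples with ${\cal A}\gg1/n$ fail at isolated grains, and those with ${\cal A}\ll1/n$ are stable.

\section{Discussion and conclusions}\label{sec:disc}

\subsection{Numerical estimates}

Take $T_0=300$ K, $\alpha=40$, $\chi=1$ W/cm$\,$K, and $C=1$ J/cm$^3\,$K. For $a=h_0=1$ $\mu$m, one has $\sigma_T\approx1.5\times10^{-4}$. By Eq.~(\ref{eq:Y}), thermodynamic fluctuations change the logarithm of the breakdown power by at most $\max|\zeta|\sim\sigma_T\sqrt{2\ln(Nt)}$. This is about $2\times10^{-3}$ even for $\ln(Nt)=60$, so they can be neglected. For $a=h_0=10$ nm, $\sigma_T\approx0.15$, and they can no longer be dismissed in this way.

For micron grains and $h=100$ $\mu$m, the spinodal corresponds to a mean unheated power of about 280 W/cm$^2$. Replacing a grain by a hemisphere of the same volume gives $\gamma\approx0.24a/h$. With $\sigma_E=1.5$ and ${\cal A}=1$ cm$^2$, the condition $n{\cal A}=1$ gives $b\approx8.4$ and $\bar u\approx0.1$. Failure is then expected at about a quarter of the spinodal power, with an average overheating below 1 K. These figures illustrate the asymptotic formulas; their error at $h/a=100$ has not been bounded.

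\subsection{Discussion}

The results support the picture of Ref.~\onlinecite{karpov}, in which local breakdown gives way to a global instability at high power. They change its quantitative content in three respects.

First, the static and thermodynamic exponents do not add. The two kinds of fluctuations assist each other, and by Eq.~(\ref{eq:combine}) the smaller exponent determines $S$ to within a factor of two.

Second, there is no power independent floor like the first term of Eq.~(\ref{eq:old}). The thermodynamic exponent vanishes at the threshold, and near it the relevant volume is $h^3$ rather than $h^2h_0$.

Third, the low power growth is $\ln^2P_0$ rather than $P_0^{-2}$, so reducing the power protects a device much less than Eq.~(\ref{eq:old}) suggests. The $P_0^{-2}$ law comes from treating the generated power as Gaussian. Its tail is in fact log-normal, and the Gaussian variable that decides on breakdown is $\int\rho\psi$.

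The scope of the results is as follows. (1) Eq.~(\ref{eq:P}) requires $|\eta|$ and $u^2$ to be small compared with $\alpha$. It describes the onset of runaway and not the final hot state. (2) The voltage is fixed, the Joule power is uniform within a grain, and electrical noise is omitted. (3) With thermodynamic fluctuations, only the exponent has been found. (4) Eqs.~(\ref{eq:low}), (\ref{eq:ST}), and (\ref{eq:SE}) are limits of $S(\delta)$ at fixed geometry, with the weak fluctuation limit taken first. (5) The range of Eq.~(\ref{eq:SE}) is narrow in thick structures. A trial density in one grain that decays slowly and exponentially in time has $H\to L$, whence $S_E\le(\delta+L)^2/2\sigma_E^2$. The $\delta^{3/2}$ law can therefore hold only for $\delta^{3/2}\lesssim(aL/h)^2$. At fixed subcritical power and $h\gg a$, Eq.~(\ref{eq:poisson}) applies instead.

\subsection{Conclusions}

For the model of Sec.~\ref{sec:model}, we have established these results.\\
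(i) For weak static and thermodynamic fluctuations, the exact breakdown exponent at every subcritical power is given by the minimum principle (\ref{eq:S}). At any fluctuation strength, each trial function gives a rigorous lower bound on the breakdown probability.\\
(ii) Near the threshold, the exponent is proportional to $\delta^{3/2}$ with disorder and to $\delta$ without it, with the coefficients in Eqs.~(\ref{eq:ST}) and (\ref{eq:SE}). At low power it grows as $\ln^2(P_c/P_0)$.\\
(iii) The breakdown power depends on area and operation time according to Eq.~(\ref{eq:Delta}), which in general cannot be reduced to a single nucleation rate.\\
(iv) In the fine grain limit, the breakdown probability for static disorder of any strength is given by Eqs.~(\ref{eq:poisson}) and (\ref{eq:Ec}), and the spinodal lies at $P_c\exp[-B/2(kT_0)^2]$.

\end{document}
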